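\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Mean equicontinuity and discrete spectrum: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Li, Tu and Ye that the ergodic measures of a
mean equicontinuous system have discrete spectrum. An integral operator built from the
mean distance between orbits has its range in the closed span of the eigenfunctions, and
by Fatou's lemma it hardly changes a Lipschitz function. No ergodic theorem, structure
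theory or theory of almost periodic functions is needed. The same argument applies to
non-ergodic measures and produces continuous eigenfunctions.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{dynamical system} $(X,T)$ we mean a compact metric space $(X,d)$ together with
a continuous map $T\colon X\to X$, which need not be injective or surjective.
For $x,y\in X$ put
\[
\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)
\quad\text{and}\quad
D(x,y)=\limsup_{n\to\infty}\bar d_n(x,y).
\]
The system is \emph{mean equicontinuous} if to each $\ep>0$ there corresponds a
$\delta>0$ such that $d(x,y)<\delta$ forces $D(x,y)<\ep$.

In the equivalent form of mean-L-stability, this property goes back to Fomin~\cite{F51}
and was investigated by Auslander~\cite{A59}. Scarpellini~\cite{S82} asked whether it
implies that all ergodic measures have discrete spectrum. Li, Tu and Ye
\cite[Theorem~3.8]{LTY} proved that it does, and concluded that the topological entropy
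vanishes. The purpose of this note is to give a simpler proof of their theorem
(Theorem~\ref{thm:main}).

The proof in~\cite{LTY} first shows that orbit closures are uniquely ergodic and that
regionally proximal pairs are Banach proximal. It then uses a disintegration and a
relatively independent joining to identify the system, in measure, with its maximal
equicontinuous factor. Downarowicz and Glasner~\cite{DG16} and Fuhrmann, Gr\"oger and
Lenz~\cite{FGL} proceed along similar lines. Garc\'ia-Ramos~\cite{GR} obtains the result
from Kushnirenko's theorem on sequence entropy. The shortest earlier argument that we know
is contained in the work of Garc\'ia-Ramos and Marcus~\cite{GM}. It uses the pointwise
ergodic theorem to show that orbits in $L^2$ are precompact, and then quotes the theorem
that functions with precompact orbits lie in the closed span of the eigenfunctions.
For other criteria for discrete spectrum in terms of averaged metrics, see
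\cite{VPZ,HLTXY,Lenz}.

We use neither of the two theorems invoked in~\cite{GM}. A standard proof of the second
one constructs an invariant kernel on $X\times X$ by means of an ergodic theorem, checks
that the kernel is non-zero, and diagonalizes the associated integral operator. But the
definition of mean equicontinuity already contains an invariant function on $X\times X$,
namely $D$. So we take $\max\{\ep-D,0\}$ as the kernel, and only the diagonalization
remains. One application of Fatou's lemma shows that the eigenfunctions found in this way
span $L^2$. Thus, beyond basic measure theory, the only result quoted in the proof of
discrete spectrum is the Hilbert--Schmidt theorem on symmetric kernels.

Several ingredients are borrowed. The scheme, an approximate identity made of compact
operators that commute with the action, is the one used for the Peter--Weyl
theorem~\cite{PW}. Extracting eigenfunctions from an invariant kernel
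(Lemma~\ref{lem:kernel}) is classical in the theory of weak mixing, see
\cite[Chapter~4]{F81}. Vershik, Petrov and Zatitskiy~\cite{VPZ} relate discrete spectrum
to the averaged metric viewed as a function on $X\times X$, and the fact that the balls of
such a metric have almost everywhere constant measure in an ergodic system is used
in~\cite{GR,GM}. The construction closest to ours is due to Das and
Giannakis~\cite[Section~2]{DG19}. In order to compute eigenfunctions from data, they form
normalized kernels from time-averaged distances, and show that the resulting operators
commute with the dynamics and have range in the closed span of the eigenfunctions.
What we add is the observation that under mean equicontinuity such operators approximate
the identity, by the estimate~\eqref{eq:fatou} below, and that this alone proves the theorem.

With a few more lines the argument gives continuous eigenfunctions for every invariant
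measure (Theorem~\ref{thm:cont}). It therefore also recovers the isomorphism with the
maximal equicontinuous factor (Corollary~\ref{cor:iso}), which the original proof
establishes along the way.

\section{Preliminaries}
This section fixes notation and proves two standard facts. Throughout it, $(X,T)$ is an
arbitrary dynamical system and $\mu$ is an \emph{invariant measure}, that is, a
$T$-invariant Borel probability measure on $X$.

\subsection{Discrete spectrum}
The operator $Uf=f\circ T$ is an isometry of the complex Hilbert space $L^2(\mu)$.
An \emph{eigenfunction} is a non-zero $\varphi\in L^2(\mu)$ with $U\varphi=\lambda\varphi$
for some $\lambda\in\mathbb{C}$; necessarily $|\lambda|=1$. Let $\mathcal{H}$ be the closed
linear span of the eigenfunctions. We say that $\mu$ has \emph{discrete spectrum} if
$\mathcal{H}=L^2(\mu)$. Distinct eigenspaces of an isometry are orthogonal, so this is the
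same as having an orthonormal basis of eigenfunctions. The measure $\mu$ is \emph{ergodic}
if $U$ fixes only the constants.

\subsection{Invariant kernels}
Let $k\colon X\times X\to\mathbb{R}$ be a bounded Borel function with $k(x,y)=k(y,x)$, and
define
\begin{equation}\label{eq:K}
Kf(x)=\int k(x,y)f(y)\,d\mu(y),\qquad f\in L^2(\mu),\ x\in X.
\end{equation}
The Hilbert--Schmidt theorem \cite[Sections~VI.5 and~VI.6]{RS} states that $K$ is a compact
self-adjoint operator on $L^2(\mu)$, that the spaces $E_t=\ker(K-tI)$ with $t\neq0$ are
finite-dimensional, and that their closed span contains the range of $K$.

\begin{lem}\label{lem:kernel}
If moreover $k(Tx,Ty)=k(x,y)$ for all $x,y\in X$, then $KU=UK$ and each $E_t$ with $t\neq0$
is spanned by eigenfunctions. In particular, the range of $K$ lies in $\mathcal{H}$.
\end{lem}
\begin{proof}
As $k$ and $\mu$ are invariant, for every $x\in X$ one has
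\begin{equation}\label{eq:commute}
KUf(x)=\int k(Tx,Ty)f(Ty)\,d\mu(y)=\int k(Tx,y)f(y)\,d\mu(y)=Kf(Tx).
\end{equation}
So $U$ maps $E_t$ into itself. An isometry of a finite-dimensional complex Hilbert space is
unitary, and hence diagonalizable.
\end{proof}

\subsection{Entropy}
This subsection is needed only for the assertion about entropy. By the variational
principle \cite[Corollary~8.6.1]{W82}, the topological entropy of $(X,T)$ is the supremum
of the measure-theoretic entropies $h_\mu(T)$ over the ergodic invariant measures $\mu$.

\begin{lem}\label{lem:entropy}
If $\mu$ has discrete spectrum, then $h_\mu(T)=0$.
\end{lem}
\begin{proof}
For a finite Borel partition $\alpha$, let $\mathcal{A}=\bigvee_{i\geq0}T^{-i}\alpha$ and
$V=L^2(\mathcal{A},\mu)$, so that $UV=L^2(T^{-1}\mathcal{A},\mu)\subset V$. If $g\in V$ is
orthogonal to $UV$, then $g,Ug,U^2g,\dotsc$ are mutually orthogonal and have equal norms.
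By Bessel's inequality, $|\langle g,\varphi\rangle|=|\langle U^ng,\varphi\rangle|\to0$ for
each eigenfunction $\varphi$, whence $g=0$. Thus $UV=V$, and
$h_\mu(T,\alpha)=H_\mu(\alpha\mid T^{-1}\mathcal{A})=0$.
\end{proof}

\section{Discrete spectrum of mean equicontinuous systems}
In this section we prove the theorem of Li, Tu and Ye. Note that in any dynamical system
the function $D$ is bounded, Borel and symmetric. It also satisfies $D(Tx,Ty)=D(x,y)$,
because $|\bar d_n(Tx,Ty)-\bar d_n(x,y)|\leq\diam(X)/n$.

\begin{thm}[\cite{LTY}]\label{thm:main}
Suppose that $(X,T)$ is mean equicontinuous. Then each ergodic invariant measure $\mu$ has
discrete spectrum, and $(X,T)$ has zero topological entropy.
\end{thm}
\begin{proof}
Fix $\ep>0$, and let $K$ be the operator~\eqref{eq:K} with kernel
\[
k(x,y)=\max\{\ep-D(x,y),\,0\}.
\]
By Lemma~\ref{lem:kernel} the function $K1$ is fixed by $U$, so it is almost everywhere
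equal to the constant $c=\int k\,d(\mu\times\mu)$. By compactness there are balls $B$ of
arbitrarily small radius with $\mu(B)>0$, and by mean equicontinuity $k>0$ on $B\times B$
once the radius is small enough. Hence $c>0$. The function $p=k/c$ is bounded, non-negative
and $T\times T$-invariant, it vanishes where $D\geq\ep$, and $\int p(x,y)\,d\mu(y)=1$ for
almost every $x$.

Let $f\colon X\to\mathbb{C}$ be $1$-Lipschitz and put $g=Kf/c$. Then $g\in\mathcal{H}$ by
Lemma~\ref{lem:kernel}, and for almost every $x$,
\begin{equation}\label{eq:point}
|f(x)-g(x)|=\Bigl|\int p(x,y)\bigl(f(x)-f(y)\bigr)\,d\mu(y)\Bigr|
\leq\int p(x,y)\,d(x,y)\,d\mu(y).
\end{equation}
Since $p$ and $\mu\times\mu$ are $T\times T$-invariant, the integral of
$p(x,y)\,d(T^ix,T^iy)$ with respect to $\mu\times\mu$ does not depend on $i$. Averaging over
$0\leq i<n$ and applying Fatou's lemma to the uniformly bounded functions $p\,\bar d_n$,
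we get
\begin{equation}\label{eq:fatou}
\begin{aligned}
\iint p(x,y)\,d(x,y)\,d\mu(y)\,d\mu(x)
&=\limsup_{n\to\infty}\int p\,\bar d_n\,d(\mu\times\mu)\\
&\leq\int p\,D\,d(\mu\times\mu)\leq\ep.
\end{aligned}
\end{equation}
By \eqref{eq:point} and \eqref{eq:fatou}, $\|f-g\|_\infty\leq\diam(X)$ and
$\|f-g\|_1\leq\ep$, so $\|f-g\|_2^2\leq\ep\diam(X)$. As $\ep$ is arbitrary,
$f\in\mathcal{H}$. Lipschitz functions are dense in $L^2(\mu)$, and therefore
$\mathcal{H}=L^2(\mu)$.

The assertion about entropy now follows from Lemma~\ref{lem:entropy} and the variational
principle.
\end{proof}

\begin{rem}
Mean equicontinuity served only to show that $c>0$. So in any dynamical system, an ergodic
measure $\mu$ has discrete spectrum as soon as $(\mu\times\mu)(\{D<\ep\})>0$ for all
$\ep>0$. This is one direction of the characterization of discrete spectrum due to
Garc\'ia-Ramos~\cite{GR}.
\end{rem}

\section{Further discussions}
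The proof of Theorem~\ref{thm:main} is complete. We finish by showing that the same
argument yields two stronger known conclusions (compare \cite{LTY,DG16,FGL}).
By a \emph{continuous eigenfunction} we mean a continuous $\psi\colon X\to\mathbb{C}$ such
that $\psi\circ T=\lambda\psi$ on all of $X$, for some $\lambda$ with $|\lambda|=1$.

\begin{thm}\label{thm:cont}
Suppose that $(X,T)$ is mean equicontinuous, and let $\mu$ be any invariant measure.
Then the continuous eigenfunctions span a dense subspace of $L^2(\mu)$.
\end{thm}
\begin{proof}
Let $\mathcal{H}'$ be their closed span, and take $\ep$, $k$ and $K$ as in the proof of
Theorem~\ref{thm:main}. The triangle inequality gives
$|D(x,y)-D(x',y')|\leq D(x,x')+D(y,y')$, so $D$ is continuous by mean equicontinuity. Hence
$k$ is continuous, and so is $Kf$ for every $f\in L^2(\mu)$. If $\varphi\in E_t$ with
$t\neq0$ and $U\varphi=\lambda\varphi$, then $\psi=K\varphi/t$ is a continuous representative
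of $\varphi$, and $\psi(Tx)=\lambda\psi(x)$ for every $x$ by~\eqref{eq:commute}.
By Lemma~\ref{lem:kernel}, the range of $K$ therefore lies in $\mathcal{H}'$.

The function $K1$ is continuous, it is $T$-invariant by~\eqref{eq:commute}, and it is
positive on $\supp(\mu)$ because $k(x,x)=\ep$. Let $a>0$ be its minimum on $\supp(\mu)$, and
put $c(x)=\max\{K1(x),a\}$. Then $c$ is continuous, invariant, and equal to $K1$ almost
everywhere. Division by $c$ is a bounded operator on $L^2(\mu)$ which takes continuous
eigenfunctions to continuous eigenfunctions. So $Kf/c\in\mathcal{H}'$ for every
$f\in L^2(\mu)$.

The function $p(x,y)=k(x,y)/c(x)$ has all the properties listed for $p$ in the proof of
Theorem~\ref{thm:main}. Thus \eqref{eq:point} and \eqref{eq:fatou} hold unchanged, and give
$\|f-Kf/c\|_2^2\leq\ep\diam(X)$ for every $1$-Lipschitz $f$. As before,
$\mathcal{H}'=L^2(\mu)$.
\end{proof}

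Recall that the \emph{maximal equicontinuous factor} of $(X,T)$ is the equicontinuous factor
through which every factor map onto an equicontinuous system passes.

\begin{cor}\label{cor:iso}
Suppose that $(X,T)$ is mean equicontinuous, and let $\pi\colon(X,T)\to(Y,S)$ be the map
onto its maximal equicontinuous factor. Then for every invariant measure $\mu$, the map $\pi$
is a measure-theoretic isomorphism from $(X,T,\mu)$ to $(Y,S,\pi\mu)$.
\end{cor}
\begin{proof}
A continuous eigenfunction $\psi$ is a factor map onto the isometric system
$(\psi(X),z\mapsto\lambda z)$, so it passes through $\pi$. By Theorem~\ref{thm:cont}, the
isometry $h\mapsto h\circ\pi$ from $L^2(\pi\mu)$ to $L^2(\mu)$ has dense range, and hence is
onto. For Borel probability measures on compact metric spaces, this is equivalent to $\pi$
being an isomorphism modulo null sets (see \cite[Chapter~2]{W82} or
\cite[Proposition~2.1]{FGL}).
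\end{proof}

\begin{thebibliography}{99}

\bibitem{A59} J. Auslander, \emph{Mean-$L$-stable systems},
Illinois J. Math. \textbf{3} (1959), 566--579.

\bibitem{DG19} S. Das and D. Giannakis, \emph{Delay-coordinate maps and the spectra of Koopman
operators}, J. Stat. Phys. \textbf{175} (2019), 1107--1145; arXiv:1706.08544.

\bibitem{DG16} T. Downarowicz and E. Glasner, \emph{Isomorphic extensions and applications},
Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338; arXiv:1502.06999.

\bibitem{F51} S. Fomin, \emph{On dynamical systems with a purely point spectrum},
Dokl. Akad. Nauk SSSR \textbf{77} (1951), 29--32 (in Russian).

\bibitem{FGL} G. Fuhrmann, M. Gr\"oger and D. Lenz, \emph{The structure of mean equicontinuous
group actions}, Israel J. Math. \textbf{247} (2022), 75--123; arXiv:1812.10219.

\bibitem{F81} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number
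Theory}, Princeton Univ. Press, Princeton, NJ, 1981.

\bibitem{GR} F. Garc\'ia-Ramos, \emph{Weak forms of topological and measure-theoretical
equicontinuity: relationships with discrete spectrum and sequence entropy},
Ergodic Theory Dynam. Systems \textbf{37} (2017), 1211--1237; arXiv:1402.7327.

\bibitem{GM} F. Garc\'ia-Ramos and B. Marcus, \emph{Mean sensitive, mean equicontinuous and
almost periodic functions for dynamical systems},
Discrete Contin. Dyn. Syst. \textbf{39} (2019), 729--746; arXiv:1509.05246.

\bibitem{HLTXY} W. Huang, J. Li, J.-P. Thouvenot, L. Xu and X. Ye, \emph{Bounded complexity,
mean equicontinuity and discrete spectrum},
Ergodic Theory Dynam. Systems \textbf{41} (2021), 494--533; arXiv:1806.02980.

\bibitem{Lenz} D. Lenz, \emph{An autocorrelation and discrete spectrum for dynamical systems on
metric spaces}, arXiv:1608.05636.

\bibitem{LTY} J. Li, S. Tu and X. Ye, \emph{Mean equicontinuity and mean sensitivity},
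Ergodic Theory Dynam. Systems \textbf{35} (2015), 2587--2612; arXiv:1312.7663.

\bibitem{PW} F. Peter and H. Weyl, \emph{Die Vollst\"andigkeit der primitiven Darstellungen
einer geschlossenen kontinuierlichen Gruppe}, Math. Ann. \textbf{97} (1927), 737--755.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional
Analysis}, revised edition, Academic Press, New York, 1980.

\bibitem{S82} B. Scarpellini, \emph{Stability properties of flows with pure point spectrum},
J. London Math. Soc. (2) \textbf{26} (1982), 451--464.

\bibitem{VPZ} A. Vershik, F. Petrov and P. Zatitskiy, \emph{Geometry and dynamics of admissible
metrics in measure spaces}, Cent. Eur. J. Math. \textbf{11} (2013), 379--400; arXiv:1205.1174.

\bibitem{W82} P. Walters, \emph{An Introduction to Ergodic Theory},
Graduate Texts in Mathematics 79, Springer-Verlag, New York, 1982.

\end{thebibliography}
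\end{document}
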